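\documentclass[12pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}

\title{Axioms for Networks of Market Makers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which markets can be assembled, to arbitrary accuracy, from two-asset constant function market makers (CFMMs) when trades are routed through intermediate tokens. For any number of assets, these markets are characterized by one axiom, a nonlinear version of Blackwell's garbling condition. For three assets the axiom reduces to substitutability, which the Curve market maker can violate. We then ask what can be built from copies of a single liquidity curve, and identify both extremes. A curve builds everything that two-asset pools can build if and only if its liquidity violates a doubling condition, as that of Uniswap V3 does. At the other extreme, the constant product curve is the only curve that can be built from every curve. This follows from a central limit theorem for networks. It singles out the constant product among all convex liquidity curves, with no assumption of separability, symmetry, scale invariance or smoothness.
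\end{abstract}

\section{Introduction}
Decentralized exchanges let users trade against pools of tokens held by smart contracts. A typical pool is a constant function market maker (CFMM), which accepts a trade if its inventory stays on a given liquidity curve. Most pools hold two tokens, but an order need not be executed in a single pool. A router splits it and passes the pieces through intermediate tokens that the trader neither owns nor wants. The market that traders face is therefore a network of pools.

The axiomatic theory of market making has mainly been a theory of one pool. \citet{SKM} show that an independence axiom leads to the constant inventory elasticity market makers (CEMMs) under scale invariance, and to the logarithmic market scoring rule (LMSR) under translation invariance. Their work raises two questions. First, they motivate independence by exchanges on which asset pairs are traded in autonomous pools. Which property does this architecture really impose? Second, they seek a reason for the special role of the constant product market maker (CPMM), and find that it is extremal in a one-parameter family cut out by four axioms. Is it also distinguished among all market makers? In this paper we answer both questions by studying what networks can replicate.

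Our first main result (Theorem~\ref{thm:garbling}) characterizes the markets that networks of two-asset pools can replicate. Suppose that future prices are uncertain, and that the state-contingent price of every asset is transformed by the same rule. We call the rule a garbling if it is monotone, does not depend on units, and preserves expected prices. Linear garblings describe a loss of information, and they never hurt a liquidity provider. A market can be built from two-asset pools if and only if nonlinear garblings never hurt its liquidity provider either.

For three assets there is a much simpler test (Theorem~\ref{thm:three}). It is necessary and sufficient that the assets are substitutes: a rise in the price of one asset never makes the pool hold less of another. The proof constructs the network explicitly. The test shows that independence is not necessary for replication. It also shows that the three-asset Curve market maker with high amplification offers terms of trade that no network of two-asset pools can approach.

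We then fix one liquidity curve, a \emph{design}, and allow only rescaled copies of it. Our second main result (Theorem~\ref{thm:product}) is that every design replicates the CPMM, while the CPMM replicates no other design. The reason is a central limit theorem (Theorem~\ref{thm:clt}). If a price change, however large, is spread over the network so that each pool absorbs only a small part of it, then the network trades like a collection of constant product pools. The shapes of the individual curves wash out, as the distributions of the summands do in the Gaussian limit.

Our third main result (Theorem~\ref{thm:universal}) describes the opposite extreme. A design replicates everything that two-asset pools can replicate if and only if its liquidity is not gradual, meaning that adjacent price ranges of equal width can hold arbitrarily unequal amounts of it. Constant sum and Uniswap V3 pools are universal in this sense. CEMMs with finite elasticity and the LMSR are not: no network built from finitely many such designs can imitate a limit order.

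Section~\ref{sec:model} sets up the model and the axioms. Section~\ref{sec:all} treats networks of arbitrary two-asset pools, and Section~\ref{sec:design} networks of a single design. Appendix~\ref{app:independence} shows that substitutability is no longer sufficient for four assets. Appendix~\ref{app:duality} proves two preliminary lemmas.

\subsection{Related Work}
Axioms for a single pool are studied by \citet{SKM}, \citet{BF} and \citet{FPW}. \citet{AD} obtain weighted geometric means from invariance under changes of units, and the CPMM by adding symmetry. \citet{GRGM} show that the CPMM is optimal for a particular belief about prices. Theorem~\ref{thm:product} imposes neither an invariance of the curve nor a belief.

\citet{EH} define sequential and parallel composition of market makers and ask what networks of them can do. Their formula for two CPMMs in series is a translated hyperbola, which counts as a CPMM here. Routing and its dual are studied by \citet{routing} and \citet{DAE}, and we use the portfolio value functions of \citet{AEC}; see also \citet{geometry}. For two assets, \citet{MMR} approximate general curves by limit orders and Uniswap V3 positions in parallel. For more assets, \citet{BFLP} observe that pairwise markets in parallel are not fully expressive. Intermediate tokens enlarge the class considerably, and to our knowledge it has not been characterized before.

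Several of our tools come from discrete optimization. That flow networks with gains satisfy substitutability is known \citep{FMTK}. The proof of Theorem~\ref{thm:garbling} adapts the duality method of \citet{CCJ} for valued constraints. Garblings are continuous counterparts of the Boolean maps that \citet{ZCJ} use to show that graph cuts do not express all submodular functions of four variables. Theorem~\ref{thm:three} has two discrete relatives: the representation of cubic submodular polynomials by cuts \citep{BM}, and the representation of hives by planar networks with additive weights \citep{APS}. Neither covers the exchange of tokens at varying rates. The signed expansion in our proof is similar to the use of positive and negative bids in product-mix auctions \citep{BKL}. Finally, the elimination step in Theorem~\ref{thm:product} is Kron reduction \citep{DB}, and gradual liquidity is a local form of the quasisymmetry condition of \citet{BA}.

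\section{Model and Axioms}\label{sec:model}
Let $\A$ be a finite set of at least two assets. A {\bf pool} is a nonempty, closed, convex set $C\subseteq\R_+^{\A}$ of acceptable inventories, with $C+\R_+^{\A}=C$. A CFMM with a quasi-concave trading function $f$ at liquidity level $k$ is the pool $\{I:f(I)\geq k\}$. Convexity is the axiom called aversion to permanent loss by \citet{SKM}, and we maintain it throughout. There are no fees.

The {\bf value function} of the pool is
$$V(p)=\inf\{p\cdot I:I\in C\}.$$
It is the value of the inventory after arbitrage against external prices $p$. Unless stated otherwise, price vectors are strictly positive, written $p>0$. A value function determines its pool, and the value functions are exactly the nonnegative, concave functions that are homogeneous of degree one \citep{AEC}. If the current inventory is $I\in C$, the {\bf loss function} is $\pi(p)=p\cdot I-V(p)$. It is nonnegative, convex and homogeneous. We write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum, and $x_+=x\vee0$.

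\subsubsection*{Networks}
A {\bf network} consists of a finite set $\Hh$ of internal tokens, a supply $s\in\R^{\Hh}$ of them, and finitely many pools $C_e$, each for two distinct tokens in $\A\cup\Hh$. Traders may move internal tokens between pools, but they bring and keep only assets. The network thus acts as the single pool
$$C=\Big\{I\in\R_+^{\A}:\ (I,s)\geq\sum_eI^e\text{ for some }I^e\in C_e\Big\},$$
provided that this set is nonempty. The following form of routing duality is standard.

\begin{lemma}\label{lem:dual}
For each $p>0$,
$$\inf_{I\in C}p\cdot I=\sup_{q>0}\Big[\sum_eV_e(p,q)-s\cdot q\Big],$$
where $q$ ranges over prices of the internal tokens. In particular, the supremum is finite if and only if $C$ is nonempty.
\end{lemma}

Translating a pool by a fixed vector of idle inventory adds a linear function to $V$ and changes no terms of trade. We do not distinguish such pools. Accordingly, a {\bf network function} is a function
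\begin{equation}\label{eq:network}
U(p)=\sup_{q>0}G(p,q),\qquad G=\sum_eV_e+\text{a linear function of }(p,q),
\end{equation}
that is finite at some $p>0$. By Lemma~\ref{lem:dual}, these are exactly the value functions of networks plus linear functions. We write $z=(p,q)$ for the prices of all tokens.

\subsubsection*{Replication and designs}
A class of two-asset pools {\bf replicates} a pool with value function $V$ if $V$ is a pointwise limit of network functions whose pools belong to the class. There is no bound on the number of pools or on idle inventory. We use repeatedly that concave functions converging on a dense subset of the open orthant converge locally uniformly on it \citep[Theorem~10.8]{Rock}. Their supergradients then converge wherever the limit is differentiable, so replication also reproduces the trades that move the market from one price to another.

\begin{lemma}\label{lem:trans}
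If a class $\mathcal D$ replicates every pool in a class $\mathcal D'$, then it replicates every pool that $\mathcal D'$ replicates.
\end{lemma}

A {\bf design} is a two-asset value function $V$ that is not linear. The pools of the design are those with value functions $V(ap_X,bp_Y)$, where $a,b>0$ and $X,Y$ are any two tokens. Thus a design is one liquidity curve, which may be deployed at any size and in any units. Two examples are central:
\begin{itemize}
\item the {\bf constant product} design $I_AI_B\geq1$, with $V(p)=2\sqrt{p_Ap_B}$;
\item the {\bf constant sum} design $I_A+I_B\geq1$, with $V(p)=\min(p_A,p_B)$.
\end{itemize}
A limit order has the loss function $(p_X-\rho p_Y)_+=p_X-\min(p_X,\rho p_Y)$, so it is a constant sum pool.

\subsection{Axioms}
The first axiom says, when $V$ is smooth, that the inventory $\partial V/\partial p_B$ of an asset does not fall when the price of another asset rises.

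\medskip
\noindent{\bf Substitutability}: For all $p,p'>0$,
$$V(p\vee p')+V(p\wedge p')\geq V(p)+V(p').$$

For the second axiom, consider $m$ states of the world, and let $p^i$ be the price vector in state $i$ multiplied by the probability of that state. The expected price of asset $A$ is $\sum_ip^i_A$, and the expected value of the pool is $\sum_iV(p^i)$. A {\bf garbling} is a map $F:\R_+^m\to\R_+^{m'}$ such that
$$x\leq y\Rightarrow F(x)\leq F(y),\qquad F(\lambda x)=\lambda F(x)\ \text{ for }\lambda>0,\qquad\sum_jF_j(x)=\sum_ix_i.$$
Applying $F$ to each asset separately gives new prices $\hat p^j_A=F_j(p^1_A,\ldots,p^m_A)$. A component $F_j$ that vanishes at some $x>0$ vanishes identically. Each $\hat p^j$ is therefore either strictly positive or zero, and zero vectors can be ignored since $V(0)=0$.

\medskip
\noindent{\bf Garbling Monotonicity}: For each garbling $F$ and all $p^1,\ldots,p^m>0$,
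$$\sum_jV(\hat p^j)\geq\sum_iV(p^i).$$

A linear garbling is a stochastic matrix, as in \citet{Blackwell}, and for these the inequality holds by concavity. The garbling $F(x_1,x_2)=(x_1\vee x_2,x_1\wedge x_2)$ shows that garbling monotonicity implies substitutability. Linear functions satisfy both axioms with equality.

The last axiom concerns designs. Let $I(t)$ be the right derivative of $V(\cdot,1)$ at $e^t$. The {\bf liquidity measure} of the design is defined by $\mu((t,t'])=I(t)-I(t')$. It records how much of the first asset the pool sells while the logarithm of the exchange rate crosses an interval.

\medskip
\noindent{\bf Gradual Liquidity}: There is a constant $K\geq1$ such that for all $t\in\R$ and $0<h\leq1$,
$$K^{-1}\mu([t-h,t])\leq\mu([t,t+h])\leq K\mu([t-h,t]).$$

\begin{remark}\label{rem:gradual}
Liquidity is gradual whenever $\mu$ has a positive density whose logarithm is Lipschitz. This covers weighted geometric means, whose density is exponential in $t$. It covers the other CEMMs with finite positive elasticity, where $V=(ap_A^\rho+bp_B^\rho)^{1/\rho}$ with $0\neq\rho<1$ and the density is proportional to $e^{(\rho-1)t}(ae^{\rho t}+b)^{1/\rho-2}$. It also covers the LMSR, whose density is proportional to $1/(1+e^t)$. Constant sum pools and Uniswap V3 positions on a bounded range violate the axiom, since their liquidity measures have bounded support.
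\end{remark}

\section{Characterization for arbitrary two-asset pools}\label{sec:all}
We begin with the relation to the separable market makers of \citet{SKM}.

\begin{example}\label{ex:hub}
Let $f(I)=\sum_A\phi_A(I_A)$ with continuous, increasing, concave $\phi_A$, where $\phi_A(0)=-\infty$ is allowed. Take one internal token with supply $|\A|M-k$, and connect it to each asset $A$ by the pool $\{(I_A,y)\geq0:\phi_A(I_A)+y\geq M\}$. The network acts as the pool $\{I:\sum_A\min(\phi_A(I_A),M)\geq k\}$. As $M\to\infty$ these sets exhaust $\{f\geq k\}$. Hence two-asset pools around a single hub replicate every CEMM and every LMSR with convex liquidity curves.
\end{example}

\subsection{Characterization for any number of assets}
\begin{theorem}\label{thm:garbling}
A pool can be replicated by two-asset pools if and only if it satisfies garbling monotonicity. In that case it can be replicated by constant sum pools.
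\end{theorem}

\begin{proof}
We first show necessity. For a garbling $F$, vectors $x,y\in\R_+^m$ and $\rho>0$, the argument of \citet{CT} gives
$$\sum_j\min(F_j(x),\rho F_j(y))\geq\sum_jF_j(x\wedge\rho y)=\sum_i\min(x_i,\rho y_i).$$
So constant sum pools satisfy the axiom. By piecewise linear interpolation of $V(\cdot,1)$, any two-asset value function agrees on a given finite set of prices with a linear function plus a nonnegative combination of functions $\min(p_X,\rho p_Y)$. Hence all two-asset pools satisfy the axiom, and so does the function $G$ in~\eqref{eq:network}. For arbitrary internal prices $q^1,\ldots,q^m>0$, we apply $F$ to the internal tokens as well and obtain
$$\sum_jU(\hat p^j)\geq\sum_jG(\hat p^j,\hat q^j)\geq\sum_iG(p^i,q^i).$$
Taking suprema shows that $U$ satisfies the axiom, and the axiom passes to limits.

For sufficiency, let $\pi\geq0$ be a loss function of a pool that satisfies the axiom. Let $\mathcal N$ be the set of all functions
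\begin{equation}\label{eq:orders}
\psi(p)=\inf_{q\geq0}\sum_k\omega_k\,(z_{X_k}-\rho_kz_{Y_k})_+,
\end{equation}
with finitely many internal tokens and terms, $X_k\neq Y_k$, $\omega_k\geq0$ and $\rho_k>0$. Each $-\psi$ is a network function of constant sum pools. The set $\mathcal N$ is a convex cone, because two networks can be run side by side with disjoint internal tokens. It suffices to show that on every finite set of prices, $\pi$ is a limit of functions in $\mathcal N$.

Suppose that this fails for some finite set. Separate $\pi$ from the closed cone by a linear functional, and absorb the absolute values of its coefficients into the price vectors by homogeneity. This gives positive vectors $p^1,\ldots,p^m$ and $\hat p^1,\ldots,\hat p^{m'}$ with
\begin{equation}\label{eq:separate}
\sum_j\psi(\hat p^j)\leq\sum_i\psi(p^i)\ \text{ for all }\psi\in\mathcal N,\qquad\sum_j\pi(\hat p^j)>\sum_i\pi(p^i).
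\end{equation}
Here $m'\geq1$ because $\pi\geq0$, and $m\geq1$ because some limit order has positive loss at $\hat p^1$. We will construct a garbling that produces the $\hat p^j$ from the $p^i$.

For each asset $A$, put $x_A=(p^i_A)_i$ and $y_A=(\hat p^j_A)_j$. Introduce one internal token $H$ for every vector $x_H\in\R_+^m$. Let $\|\cdot\|$ be the $\ell_1$-norm. We claim that there are vectors $y_H\in\R_+^{m'}$ such that
\begin{equation}\label{eq:system}
\|(y_X-\rho y_Y)_+\|\leq\|(x_X-\rho x_Y)_+\|\quad\text{for all tokens }X\neq Y\text{ and all }\rho>0.
\end{equation}
Suppose that finitely many of these constraints, indexed by $k$, have no common solution. They are convex and piecewise linear in the unknowns, so Farkas' lemma gives $\omega_k\geq0$ with
$$\inf_{(y_H)\geq0}\ \sum_k\omega_k\|(y_{X_k}-\rho_ky_{Y_k})_+\|>\sum_k\omega_k\|(x_{X_k}-\rho_kx_{Y_k})_+\|.$$
Define $\psi$ by~\eqref{eq:orders} with these data. The infimum splits over coordinates and equals $\sum_j\psi(\hat p^j)$. The right side is at least $\sum_i\psi(p^i)$. This contradicts~\eqref{eq:separate}, so every finite subsystem is solvable. Moreover, the constraint with $X=H$, $Y\in\A$ and $\rho$ so large that $x_H\leq\rho x_Y$ confines $y_H$ to a compact box. The claim follows from Tychonoff's theorem.

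Define $F(x_H)=y_H$. By~\eqref{eq:system}, $x_X\leq\rho x_Y$ implies $y_X\leq\rho y_Y$. Therefore $F$ is nondecreasing and homogeneous, $F(0)=0$, and $F(x_A)=y_A$ for every asset. For $x\geq x'$, the constraint with $\rho=1$ gives $\|F(x)\|-\|F(x')\|\leq\|x\|-\|x'\|$. Thus $F_0(x)=\|x\|-\|F(x)\|$ is nondecreasing, homogeneous and nonnegative, and $(F_0,F)$ is a garbling. It maps $p^1,\ldots,p^m$ to $\hat p^1,\ldots,\hat p^{m'}$ and one further vector $\hat p^0$. Garbling monotonicity gives
$$\pi(\hat p^0)+\sum_{j=1}^{m'}\pi(\hat p^j)\leq\sum_i\pi(p^i).$$
Since $\pi(\hat p^0)\geq0$, this contradicts~\eqref{eq:separate}.
\end{proof}

\subsection{Characterization for three assets}
Garbling monotonicity involves infinitely many garblings. For three assets one of them is enough.

\begin{theorem}\label{thm:three}
A pool for $|\A|=3$ assets can be replicated by two-asset pools if and only if it satisfies substitutability.
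\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{thm:garbling}. For sufficiency, call the assets $0,1,2$, and fix $\lambda>1$ and $m\geq2$. We construct a network function that agrees with $V$ on the grid of prices $(1,\lambda^a,\lambda^b)$, $0\leq a,b\leq m$. This is enough. Changing the units of assets $1$ and $2$ shifts the grid, so we can use a nested sequence of grids whose rays become dense.

\emph{Step 1: Interpolation.} Consider the cone $\{p:p_0\leq p_1,p_2\leq\lambda^mp_0\}$. The planes $p_1=\lambda^ap_0$, $p_2=\lambda^bp_0$ and $p_1=\lambda^dp_2$, for integers $a,b,d$, cut it into cells, each spanned by three grid points. The continuous functions that are linear on each cell form a space $\mathcal P$ of dimension $(m+1)^2$. Let $W\in\mathcal P$ agree with $-V$ on the grid.

The function $W$ is convex across each wall between two cells. To see this, rescale the four grid points involved. The wall is then spanned by $x$ and $x^{ij}$, and the remaining generators are $x^i$ and $x^j$, where a superscript lists the coordinates of $x$ that are multiplied by $\lambda$. Since $x^i+x^j=x+x^{ij}$, convexity across the wall means $W(x^i)+W(x^j)\geq W(x)+W(x^{ij})$. This is substitutability.

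\emph{Step 2: A basis.} For $1\leq a,b\leq m-1$ and $|d|\leq m-1$, define functions in $\mathcal P$ by
\begin{gather*}
u_a^*=\max(p_0,\lambda^{-a}p_1),\qquad v_b^*=\max(p_0,\lambda^{-b}p_2),\qquad w_d^*=\min(p_1,\lambda^dp_2),\\
q_{ab}^*=\min(u_a^*,v_b^*)=\max(p_0,\lambda^{-a}w^*_{a-b}).
\end{gather*}
Consider a linear form
$$\Lambda=\ell\cdot p+\sum_a\alpha_au_a+\sum_b\beta_bv_b-\sum_d\gamma_dw_d+\sum_{a,b}c_{ab}q_{ab},$$
and let $\Lambda^*\in\mathcal P$ be the result of substituting the starred functions.

Near the wall where $p_1=\lambda^ap_0$ and $\lambda^j<p_2/p_0<\lambda^{j+1}$, the only starred functions that are not linear are $u_a^*$ and the $q^*_{ab}$ with $b\leq j$. The latter equal $u_a^*$ there. Walls in the planes $p_2=\lambda^bp_0$ are symmetric. Near the wall where $p_1=\lambda^dp_2$ and $\lambda^j<p_1/p_0<\lambda^{j+1}$, the nonlinear functions are the concave function $w_d^*$ and the $q^*_{a,a-d}$ with $a\leq j$. The latter equal $\lambda^{-a}w_d^*$ there. Hence $\Lambda^*$ is convex across all walls if and only if
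\begin{equation}\label{eq:partial}
\alpha_a+\sum_{b\leq j}c_{ab}\geq0,\qquad\beta_b+\sum_{a\leq j}c_{ab}\geq0,\qquad\gamma_d-\sum_{a\leq j}\lambda^{-a}c_{a,a-d}\geq0
\end{equation}
for all partial sums, including the empty and the full ones.

If $\Lambda^*=0$, all expressions in~\eqref{eq:partial} vanish, and so do all coefficients. The three coordinates and the starred functions are therefore linearly independent. Their number is $3+2(m-1)+(2m-1)+(m-1)^2=(m+1)^2$, so they form a basis of $\mathcal P$. Choose the coefficients so that $\Lambda^*=W$. By Step 1 they satisfy~\eqref{eq:partial}, although the $c_{ab}$ may have either sign.

\emph{Step 3: A linear program.} Fix $p$ in the cone, and regard $u_a,v_b,w_d,q_{ab}$ as real variables subject to
\begin{gather*}
u_a\geq u_a^*,\qquad v_b\geq v_b^*,\qquad w_d\leq w_d^*,\qquad q_{ab}\geq p_0,\\
u_a\geq q_{a1}\geq q_{a2}\geq\cdots,\qquad v_b\geq q_{1b}\geq q_{2b}\geq\cdots,\\
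w_{a-b}\leq\lambda^aq_{ab},\qquad q_{ab}\leq\lambda q_{a+1,b+1},
\end{gather*}
whenever the indices are in range. The starred values are feasible. We claim that they minimize $\Lambda$. For any feasible point put
$$\xi_{ab}=(q_{ab}-u_a^*)_+,\qquad\eta_{ab}=(\min(q_{ab},u_a^*)-v_b^*)_+,\qquad\zeta_{ab}=(w^*_{a-b}-\lambda^aq_{ab})_+.$$
Then $\xi_{ab}+\eta_{ab}=(q_{ab}-q^*_{ab})_+$. Since $q_{ab}\geq p_0$, also $\lambda^{-a}\zeta_{ab}=(q^*_{ab}-q_{ab})_+$. It follows that
\begin{align*}
\Lambda-\Lambda^*={}&\sum_a\Big[\alpha_a(u_a-u_a^*)+\sum_bc_{ab}\xi_{ab}\Big]+\sum_b\Big[\beta_b(v_b-v_b^*)+\sum_ac_{ab}\eta_{ab}\Big]\\
&+\sum_d\Big[\gamma_d(w_d^*-w_d)-\sum_a\lambda^{-a}c_{a,a-d}\,\zeta_{a,a-d}\Big].
\end{align*}
By the constraints, and because $u_a^*$ is nonincreasing in $a$, the sequences
$$\big(u_a-u_a^*,(\xi_{ab})_b\big),\qquad\big(v_b-v_b^*,(\eta_{ab})_a\big),\qquad\big(w_d^*-w_d,(\zeta_{a,a-d})_a\big)$$
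are nonnegative and nonincreasing. Summation by parts and~\eqref{eq:partial} show that every bracket is nonnegative. This proves the claim.

\emph{Step 4: The network.} Make each variable the price of an internal token. After the maxima and minima are split, every constraint has the form $z_X\leq\rho z_Y$. Replace it by the penalty $M(z_X-\rho z_Y)_+$. Choose $M$ larger than the entries of some optimal dual solution at each of the finitely many grid points. By linear programming duality, the penalized objective then has minimum $W(p)$ at each grid point, attained at the starred values, which are positive. The negative of its infimum over positive internal prices is therefore a network function of constant sum pools that agrees with $V$ on the grid.
\end{proof}

The network has $O(m^2)$ pools, a bounded number for each price at which it is exact. We apply the theorem to two trading functions that violate independence.

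\begin{example}
Take $I_AI_B+I_AI_C+I_BI_C\geq1$, the example of a non-independent market maker in \citet{SKM}. If each price is less than the sum of the other two, then $V=\sqrt{Q}$ with $Q=2(p_Ap_B+p_Ap_C+p_Bp_C)-p_A^2-p_B^2-p_C^2$, and
$$\frac{\partial^2V}{\partial p_A\partial p_B}=\frac{2p_C(p_A+p_B-p_C)}{Q^{3/2}}>0.$$
If $p_C\geq p_A+p_B$, then $V=2\sqrt{p_Ap_B}$, and the other cases are symmetric. The pieces join with continuous first derivatives, so substitutability holds. This market maker can be replicated by two-asset pools.
\end{example}

\begin{example}\label{ex:curve}
A liquidity surface of the three-asset Curve market maker, with amplification $\alpha$ and invariant $D\leq I_A+I_B+I_C$, is a level set of the concave function
$$g(I)=27\alpha(I_A+I_B+I_C)-\tau,\qquad\tau=\frac{D^4}{27I_AI_BI_C}.$$
Put $w_X=I_X\,\partial_Xg=27\alpha I_X+\tau$. The matrix $(I_XI_Y\,\partial_X\partial_Yg)$ equals $-\tau(\mathrm{Id}+\mathbf1\mathbf1^{\top})$, and $(\mathrm{Id}+\mathbf1\mathbf1^\top)^{-1}=\mathrm{Id}-\frac14\mathbf1\mathbf1^\top$. Differentiating the first-order conditions for $V$ shows that, at the prices supporting $I$, the derivative $\partial^2V/\partial p_A\partial p_C$ has the sign of
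$$\frac14+\frac{y_Ay_C}{w\cdot y},\qquad y=w-\tfrac14(w\cdot\mathbf1)\mathbf1.$$
Take $I=(8,3,1)$ and let $\alpha\to\infty$. Then $\tau$ stays bounded, $w/(27\alpha)\to(8,3,1)$, and the expression tends to $\frac14-\frac{10}{38}<0$. For large $\alpha$, the Curve market maker thus violates substitutability and cannot be replicated by two-asset pools of any kind.
\end{example}

\section{Characterizations for a single design}\label{sec:design}
By Lemma~\ref{lem:trans}, replication is a preorder on designs. In this section we determine its least and its greatest elements.

\subsection{Characterization of the constant product}
Choose units so that all tokens currently have price one. A constant product pool then has the loss function $L(\sqrt x-\sqrt y)^2$, where $x,y$ are the prices of its tokens. By homogeneity, every smooth pool of positive depth has the loss function $(1+o(1))L(\sqrt x-\sqrt y)^2$ as $x/y\to1$, for some $L>0$. The next theorem turns this local statement about pools into a statement about networks at prices that need not be close to one. Its condition on $r$ plays the role of uniform negligibility in the central limit theorem.

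\begin{theorem}\label{thm:clt}
Let $0<\varepsilon<1$, $\delta>0$ and $L_e>0$. Suppose that the loss function of each pool $e$ in a network satisfies
$$(1-\varepsilon)L_e(\sqrt x-\sqrt y)^2\leq\pi_e(x,y)\leq(1+\varepsilon)L_e(\sqrt x-\sqrt y)^2$$
whenever $\sqrt x$ and $\sqrt y$ are within a factor $1+2\delta$ of each other. Let $X_e,Y_e$ be the tokens of pool $e$, and let $r>0$ minimize
$$Q(r)=\sum_eL_e(r_{X_e}-r_{Y_e})^2\quad\text{subject to }r_A=\sqrt{p_A}\text{ for }A\in\A.$$
If $r_{X_e}$ and $r_{Y_e}$ are within a factor $1+\delta$ of each other for every $e$, then the loss of the network satisfies
$$(1-\varepsilon)Q(r)\leq\inf_{q>0}\sum_e\pi_e(p,q)\leq(1+\varepsilon)Q(r).$$
\end{theorem}

\begin{proof}
The upper bound follows by taking $q_H=r_H^2$. For the lower bound, fix a pool and order its tokens so that $\tau=r_{X_e}/r_{Y_e}\geq1$. The convex function $L_e(\sqrt x-\sqrt y)^2$ has, at $(r_{X_e}^2,r_{Y_e}^2)$, the tangent
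$$T_e(x,y)=L_e(1-1/\tau)(x-\tau y).$$
We claim that $\pi_e\geq(1-\varepsilon)T_e$ everywhere. Put $\sigma=1+2\delta$. For $x\leq y$ the claim holds because $T_e\leq0$. For $y\leq x\leq\sigma^2y$ it follows from the hypothesis. For $x\geq\sigma^2y$, convexity and $\pi_e(1,1)=0$ give
$$\pi_e(x,y)\geq\frac{\pi_e(\sigma^2,1)}{\sigma^2-1}(x-y)\geq(1-\varepsilon)L_e\frac{\delta}{1+\delta}(x-y)\geq(1-\varepsilon)T_e(x,y),$$
where the last step uses $1\leq\tau\leq1+\delta$.

The linear function $\sum_eT_e$ is the tangent of $z\mapsto Q(\sqrt z)$ at $z=r^2$. Since $r$ is a minimizer, its coefficients on internal prices vanish. Hence $\sum_eT_e(p,q)=Q(r)$ for all $q$, and the lower bound follows.
\end{proof}

We can now characterize the markets that are available no matter which design an exchange adopts.

\begin{theorem}\label{thm:product}
For a pool with value function $V$, the following statements are equivalent:
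\begin{enumerate}
\item Every design replicates the pool.
\item The constant product design replicates the pool.
\item There are $a\in\R^{\A}$ and $L_{AB}\geq0$ such that
$$V(p)=a\cdot p+\sum_{\{A,B\}\subseteq\A,\ A\neq B}2L_{AB}\sqrt{p_Ap_B}.$$
\end{enumerate}
In particular, up to size and idle inventory, the constant product is the only design that every design replicates, and it replicates no other design.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). To see that (2) implies (3), consider~\eqref{eq:network} for constant product pools. In the variables $r=\sqrt z$, the function $G$ is a quadratic form with nonnegative off-diagonal coefficients. The terms that involve an internal token $H$ are $2br_H-\sigma r_H^2$, where $b$ is a nonnegative combination of the other variables. Their supremum over $r_H>0$ is $b^2/\sigma$ if $\sigma>0$. It is zero if $\sigma=0$ and $b\equiv0$, and it is infinite otherwise. Eliminating $H$ therefore leaves a quadratic form of the same kind. By induction, every network function has the form in (3). These functions form a finitely generated cone, which is closed under limits.

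To see that (3) implies (1), it suffices by Lemma~\ref{lem:trans} to show that an arbitrary design $V_0$ replicates the constant product. Let $\eta\geq0$ be smooth, compactly supported and not identically zero, and put
$$V_1(x,y)=\int V_0(e^tx,y)\,\eta(t)\,dt.$$
The Riemann sums of this integral are pools of the design $V_0$ in parallel, so $V_0$ replicates $V_1$. The function $V_1$ is smooth. It is not linear, being an average of concave functions that are not linear. By Lemma~\ref{lem:trans}, we may work with $V_1$ in place of $V_0$.

The second derivative of $V_1(\cdot,1)$ is negative somewhere. After rescaling, it equals $-1/2$ at $1$. The loss function $\pi(x,y)=\nabla V_1(1,1)\cdot(x,y)-V_1(x,y)$ then satisfies
$$\pi(x,y)=(1+o(1))(\sqrt x-\sqrt y)^2\quad\text{as }x/y\to1.$$
Connect $A$ to $B$ by a chain of $N$ pools with loss function $N\pi$. We apply Theorem~\ref{thm:clt} with $L_e=N$. The minimizer $r$ interpolates linearly between $\sqrt{p_A}$ and $\sqrt{p_B}$, and $Q(r)=(\sqrt{p_A}-\sqrt{p_B})^2$. For fixed $p$ we can take $\delta=O(1/N)$ and $\varepsilon\to0$. The loss of the chain thus converges to $p_A+p_B-2\sqrt{p_Ap_B}$, as required.
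\end{proof}

\begin{remark}
The three-asset constant product has a value function proportional to $(p_Ap_Bp_C)^{1/3}$, which is not of the form in (3). It can be built from two-asset pools by Example~\ref{ex:hub}, but not from two-asset constant product pools.
\end{remark}

\subsection{Characterization of universal designs}
We call a design {\bf universal} if it replicates every pool that satisfies garbling monotonicity, for any number of assets.

\begin{theorem}\label{thm:universal}
A design is universal if and only if it violates gradual liquidity.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:garbling} and Lemma~\ref{lem:trans}, a design $V$ is universal if and only if it replicates $\min(p_A,p_B)$. Integrating the definition of $\mu$ shows that $-V$ differs by a linear function from
\begin{equation}\label{eq:integral}
\pi(x,y)=\int_{(0,\infty)}(x-e^ty)_+\,\mu(dt)+\int_{(-\infty,0]}(e^ty-x)_+\,\mu(dt).
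\end{equation}
Rescaling the design translates $\mu$ and multiplies it by a positive constant, both arbitrarily. Exchanging the two assets replaces $\mu$ by the reflection of $e^t\mu(dt)$.

\emph{Suppose first that liquidity is not gradual.} After exchanging the assets if necessary, for every $R$ there are $t$ and $0<h\leq1$ with $\mu([t,t+h])>R\mu([t-h,t])$. Fix an integer $k\geq1$, take $R=(1+9k)^{k^2}$, and put $\delta=h/k^2$ and $N=\lceil k/h\rceil$. Then
$$Nh\geq k,\qquad N\delta\leq(k+1)/k^2\leq2.$$
The numbers $m_j=\mu([t-h,t+j\delta])$ satisfy $m_{k^2}>Rm_0$. Hence $m_{j+1}>(1+9k)m_j$ for some $0\leq j<k^2$. For $t_0=t+j\delta$ this gives
$$\mu((t_0,t_0+\delta])>9k\,\mu([t_0-h,t_0]).$$
Rescale so that $t_0=0$ and $\mu((0,\delta])=e^{N\delta}<9$. Then $\mu([-h,0])\leq1/k$, and~\eqref{eq:integral} yields
\begin{align*}
\pi(x,y)&\geq e^{N\delta}(x-e^\delta y)_+&&\text{for all }x,y>0,\\
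\pi(x,y)&\leq(y-x)/k&&\text{for }e^{-h}y\leq x\leq y.
\end{align*}
Form a chain of $N$ such pools, and let $\Pi(x,y)=\inf\sum_{i=1}^N\pi(z_{i-1},z_i)$, where $z_0=x$ and $z_N=y$. The first bound gives $\pi(z_{i-1},z_i)\geq e^{(i-1)\delta}z_{i-1}-e^{i\delta}z_i$, which telescopes. The second bound applies along a geometric progression from $x$ to $y$. We obtain
\begin{align*}
\Pi(x,y)&\geq(x-e^{N\delta}y)_+&&\text{for all }x,y>0,\\
\Pi(x,y)&\leq(y-x)/k&&\text{for }e^{-k}y\leq x\leq y.
\end{align*}
Now connect an internal token to $A$ and to $B$ by two such chains, and put
$$U_k(p)=\sup_{q>0}\big[q-\Pi(q,p_A)-\Pi(q,p_B)\big].$$
The lower bound on $\Pi$ gives $U_k(p)\leq e^{N\delta}\min(p_A,p_B)$. In particular, $U_k$ is finite, so it is a network function of the design. For fixed $p$ and large $k$, the choice $q=\min(p_A,p_B)$ gives $U_k(p)\geq\min(p_A,p_B)-|p_A-p_B|/k$. Since $N\delta\to0$, we conclude that $U_k(p)\to\min(p_A,p_B)$.

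\emph{Suppose now that liquidity is gradual}, with constant $K$. We find an inequality that networks inherit and the constant sum violates. We claim that there is $0<c<1/2$, depending only on $K$, such that
\begin{equation}\label{eq:invariant}
V\Big(\frac{z+z'}2\Big)+cV(2z-z')\geq\Big(\frac12+2c\Big)V(z)+\Big(\frac12-c\Big)V(z')
\end{equation}
whenever $0<z\leq z'\leq\frac32z$.

For $\theta\in[-1,1]$, write $(x_\theta,y_\theta)=z+\theta(z'-z)$. This vector lies between $z/2$ and $3z/2$. Let $g(\theta)=V(x_\theta,y_\theta)$, and let $\nu=-g''$, a nonnegative measure. The quantity $\Delta=\dot x_\theta y_\theta-x_\theta\dot y_\theta$ is constant. If $\Delta=0$, then $g$ is affine and~\eqref{eq:invariant} is an equality. Otherwise $t(\theta)=\log(x_\theta/y_\theta)$ is strictly monotone, and its derivative $\Delta/(x_\theta y_\theta)$ varies by a factor of at most $9$. The interval $J=t([-1,1])$ is therefore at most $36$ times as long as its subinterval $J'=t([\frac14,\frac34])$, whose length is at most $\log\frac32$. Covering $J$ by $J'$ and $36$ consecutive translates on each side gives $\mu(J)\leq73K^{36}\mu(J')$.

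Along the segment, the integrand of~\eqref{eq:integral} with $t=t(\theta)$ has a kink of size $|\Delta|/y_\theta$ at $\theta$. So $\nu$ is the pullback of $\mu$ under $t(\cdot)$, weighted by $|\Delta|/y_\theta$. The weight varies by a factor of at most $3$, and hence $\nu([-1,1])\leq K'\nu([\frac14,\frac34])$ with $K'=219K^{36}$. Consequently
\begin{align*}
g(\tfrac12)-\frac{g(0)+g(1)}2&=\frac12\int_0^1\min(\theta,1-\theta)\,\nu(d\theta)\geq\frac{\nu([-1,1])}{8K'}\\
&\geq\frac1{8K'}\int_{-1}^1(1-|\theta|)\,\nu(d\theta)=\frac{2g(0)-g(1)-g(-1)}{8K'}.
\end{align*}
This is~\eqref{eq:invariant} with $c=1/(8K')$.

Inequality~\eqref{eq:invariant} is unaffected by rescaling, and linear functions satisfy it with equality. It therefore holds for the function $G$ in~\eqref{eq:network}, for any network of the design. We transfer it to $U$ at the prices $p=(1,1)$ and $p'=(\frac32,1)$. Choose extensions $z=(p,q)$ and $z'=(p',q')$ with $G(z)\geq U(p)-\varepsilon$ and $G(z')\geq U(p')-\varepsilon$, and put
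$$z''=(z'\vee z)\wedge\tfrac32z.$$
Then $z''$ extends $p'$, and $z\leq z''\leq\frac32z$. The function $G$ is homogeneous, and it satisfies substitutability by the first part of the proof of Theorem~\ref{thm:garbling}. Since $z'\wedge z$ extends $p$ and $z'\vee\frac32z$ extends $\frac32p$, we get
\begin{align*}
G(z'\vee z)&\geq G(z')+G(z)-U(p)\geq U(p')-2\varepsilon,\\
G(z'')&\geq G(z'\vee z)+\tfrac32G(z)-\tfrac32U(p)\geq U(p')-\tfrac72\varepsilon.
\end{align*}
Apply~\eqref{eq:invariant} to $G$ at $z,z''$, bound the terms on the left by $U$, and let $\varepsilon\to0$. This shows that $U$ satisfies~\eqref{eq:invariant} at $p,p'$. So does every limit of such functions, because $c$ does not depend on the network. For $\min(p_A,p_B)$, however, the left side is $1+c/2$ and the right side is $1+c$. Hence the design is not universal.
\end{proof}

\begin{remark}
The second half of the proof applies to any collection of designs with a common constant $K$. By Remark~\ref{rem:gradual}, no finite list of two-asset CEMMs with finite elasticity and LMSRs can replicate a limit order, however many pools and intermediate tokens are used. A single Uniswap V3 position on a bounded range, of any width, is a universal design. We do not classify the designs that lie between the constant product and the universal ones.
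\end{remark}

\appendix

\section{Logical Independence of Axioms}\label{app:independence}
Example~\ref{ex:curve} shows that convexity does not imply substitutability. We now show that substitutability does not imply garbling monotonicity for four assets. Adding assets on which $V$ does not depend gives the same conclusion for larger $\A$, so Theorem~\ref{thm:three} does not extend beyond three assets.

We use the following result of \citet{ZCJ}. There are a submodular function $h:\{0,1\}^4\to\R$, vectors $b^1,\ldots,b^m\in\{0,1\}^4$, and a map $\Phi:\{0,1\}^m\to\{0,1\}^m$ that preserves the number of ones and does not increase Hamming distance, such that
$$\sum_jh(\hat b^j)>\sum_ih(b^i),\qquad\text{where }\hat b^j_A=\Phi_j(b^1_A,\ldots,b^m_A).$$
We may assume $h(0)=0$. Changing one input of $\Phi$ from zero to one raises the number of output ones and changes at most one output, so $\Phi$ is nondecreasing. Let $[x>\theta]$ be the indicator vector of the coordinates of $x$ that exceed $\theta$, and define
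$$F(x)=\int_0^\infty\Phi([x>\theta])\,d\theta,\qquad V(p)=M\sum_Ap_A-\int_0^\infty h([p>\theta])\,d\theta.$$
Then $F$ is a garbling. The function $V$ is homogeneous, concave \citep{Lovasz}, and nonnegative for large $M$. It satisfies substitutability because $h$ is submodular. The garbling maps the prices $\mathbf1+b^i$ to the prices $\mathbf1+\hat b^j$, and
$$\sum_jV(\mathbf1+\hat b^j)-\sum_iV(\mathbf1+b^i)=\sum_ih(b^i)-\sum_jh(\hat b^j)<0.$$
Thus garbling monotonicity fails.

\section{Duality and Limits of Networks}\label{app:duality}
\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Fix $p>0$, and let $\varphi(s)\in[0,\infty]$ be the left side as a function of the supply. It is convex, nonincreasing and finite somewhere. It is lower semicontinuous, because bounds on $p\cdot I$ and $s$ bound all the vectors $I^e\geq0$, and the pools are closed. By the Fenchel--Moreau theorem,
$$\varphi(s)=\sup_q\Big[\inf_{s'}\big(\varphi(s')+q\cdot s'\big)-q\cdot s\Big].$$
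The inner infimum equals $\sum_eV_e(p,q)$ for $q\geq0$ and $-\infty$ otherwise. Since each $V_e$ is nondecreasing, replacing $q$ by $q+\varepsilon\mathbf1$ and letting $\varepsilon\to0$ shows that the supremum can be restricted to $q>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trans}]
Locally uniform convergence is metrizable, so the limits of network functions over $\mathcal D$ form a closed set. It therefore suffices to approximate a single network function $U=\sup_qG$ over $\mathcal D'$. Subtracting $\varepsilon\sum_Hq_H$ from $G$ gives network functions that converge to $U$ as $\varepsilon\to0$. We may thus assume that $G(p,q)\to-\infty$ as $\|q\|\to\infty$, for each $p$.

Replace each $V_e$ in $G$ by the $k$th term of an approximating sequence of network functions over $\mathcal D$, using new internal tokens for each $e$. The resulting concave functions $G_k$ converge to $G$ locally uniformly on the open orthant. Put $U_k=\sup_{q>0}G_k$. Whenever it is finite, $U_k$ is a network function over $\mathcal D$. Clearly $\liminf U_k(p)\geq U(p)$.

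Suppose that $G_k(p,q_k)\geq U(p)+\delta$ along a subsequence, for some $p$ and $\delta>0$. Choose $q_0>0$ with $G(p,q_0)>U(p)-\delta/2$. If $(q_k)$ has a bounded subsequence, the midpoints $(q_0+q_k)/2$ stay in a compact subset of the open orthant. By concavity, $G_k(p,\cdot)$ eventually exceeds $U(p)+\delta/4$ at these points, which contradicts locally uniform convergence.

Otherwise $\|q_k\|\to\infty$. Fix $R$, and take the point at distance $R$ from $q_0$ on the segment to $q_k$. These points eventually stay in a compact subset of the open orthant, and $G_k(p,\cdot)\geq U(p)-\delta/2$ at them by concavity. Hence $G(p,q)\geq U(p)-\delta/2$ for some $q$ at distance $R$ from $q_0$. This is impossible for large $R$. We conclude that $U_k(p)\to U(p)$.
\end{proof}

\end{document}
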